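\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,textwidth=14.5cm,top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oeps}{\Omega_{\varepsilon}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\tq}{\mathfrak{m}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
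\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Every passive response is a homogenization limit of perforated viscoelastic solids at large deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all macroscopic laws that can be obtained by perforating a nonlinear viscoelastic solid. The microscopic model is the three-dimensional quasistatic Kelvin--Voigt model for frame-indifferent second-grade materials. The material is fixed and isotropic at small strain. Only the holes and the units of length, stress and time vary. For loads that are switched on at the initial time, we prove that a map from load histories to displacement histories is a limit of such bodies if and only if it is continuous, causal and passive. Hence a massless gradient flow produces in the limit arbitrary nonlinear memory, plasticity, non-reciprocal viscosity and wave propagation. If the unit of time is fixed and local strains are small, passivity is replaced by a stronger inequality, which is sharp for materials with one retardation time. We also show that every continuous, causal and passive relation between stress history and strain is a limit of periodic cell problems. The proof combines Nash's embedding theorem, a universality theorem for linkages without self-stress, and geometric rigidity. It applies to every weak solution of the microscopic problem.
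\end{abstract}

\section{Introduction}

Which macroscopic laws can be produced by cutting holes into a viscoelastic solid that undergoes large deformations? We answer this question for the quasistatic Kelvin--Voigt model of Mielke and Roub\'i\v{c}ek \cite{MR},
\begin{align}\label{eq:intro}
-k\,\nabla\cdot\Big(\partial_FW(\nabla u)+\nu\,\partial_{\dot F}R(\nabla u,\nabla\dot u)-\eps\nabla\cdot\partial_GH(\eps\nabla^2u)\Big)=f\quad\text{in }(0,T)\times\oeps .
\end{align}
Here $u$ is the deformation of a perforated domain $\oeps\subset\Omega\subset\R^3$, and $W$, $H$, $R$ are frame-indifferent potentials for the elastic energy, the strain gradient energy and the dissipation. The numbers $\eps,k,\nu$ can be removed by a change of units. Thus \eqref{eq:intro} always describes the same material, and $\eps\to0$, $k\to\infty$, $\nu\to0$ stand for a large sample, a weak load and a slow process.

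Homogenization of this model was first carried out by Gahn \cite{Gahn}. He keeps the internal length fixed while the period of the holes tends to zero. The limit is a model of the same type, with $W$ and $R$ replaced by their cell averages. In that regime the deformation gradient is asymptotically constant on each cell, so no memory is created. If the microstructure is able to deform, the Kelvin--Voigt class is not closed under homogenization even in the linear theory \cite{FS}, and one would like to know its closure.

We show that this closure is as large as thermodynamics permits. A response is a limit of perforated bodies exactly if it depends continuously and causally on the load and never returns more work than it has received. Nothing of the gradient structure of \eqref{eq:intro} survives. In particular Onsager reciprocity is lost, and the elastic wave equation is a limit of \eqref{eq:intro}, although \eqref{eq:intro} contains no inertia. Neither can happen for the linearized equation. The effect is purely geometric: in our bodies the strain tends to zero uniformly, and only the rotations are large.

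The proof has three steps. First we approximate the response by a finite-dimensional gradient system. Linear filters record the history of the load, a single spring stores the available work, and the dissipation metric, which depends on the filters, steers the motion. By Nash's theorem this system can be built from identical Kelvin--Voigt springs whose elongations are tied together by smooth constraints. Secondly, we realize these constraints by a linkage which fits into an arbitrarily small ball and has no state of self-stress. Thirdly, we carve the linkage out of $\Omega$. Slender cylinders of two different lengths serve as ball joints and as torsion springs. We pass to the limit in the weak formulation with test functions that are rigid motions of the deformed links. This requires neither uniqueness for \eqref{eq:intro} nor bounds for the forces in the joints.

\medskip
\noindent\textbf{Literature overview:} Weak solutions of \eqref{eq:intro} were constructed in \cite{MR,BFK}, using the determinant bound of \cite{HK} and the Korn inequality of \cite{Pompe}. For the homogenization of Kelvin--Voigt materials at small deformations see \cite{FS,Visintin}.

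The closest predecessor of our result is the theorem of Camar-Eddine and Seppecher \cite{CS}. They showed that in three-dimensional linear elastostatics every non-negative, objective, lower semicontinuous quadratic functional is a limit of isotropic composites. For elasticity tensors this goes back to Milton and Cherkaev \cite{MC}. Time-dependent responses of linear networks of springs, masses and dampers were characterized in \cite{MS,GMO,GG}; all of them are reciprocal. At large deformations, Milton \cite{Milton} characterized the kinematics of periodic unimode linkages. Passive systems go back to \cite{Willems}, and their approximation by lossless systems is studied in \cite{SDD}. We are not aware of a published closure theorem for a geometrically nonlinear viscoelastic continuum.

Several ideas are borrowed. The representation of causal functionals through linear filters is due to Boyd and Chua \cite{BC}. The choice of a metric which turns a strictly dissipative motion into a gradient flow follows \cite{BCF}. Tao \cite{Tao} used Nash's theorem \cite{Nash} to prove universality of potential well dynamics. Universality of linkages goes back to Kempe \cite{Kempe}, see \cite{KM}, and our basic element is the mechanism of the Delta robot \cite{Clavel}. The estimates for slender cylinders rest on \cite{FJM}, as in the derivation of rod theory in \cite{MM}.

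\medskip
\noindent The new results are:
\begin{itemize}
\item a characterization of all limits of perforated Kelvin--Voigt bodies (Theorem \ref{thm:main});
\item a strengthened dissipation inequality that governs the limits on a fixed time scale (Theorem \ref{thm:rate});
\item the realization of passive constitutive laws by periodic cell problems (Theorem \ref{thm:periodic}).
\end{itemize}

Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. Spring systems and linkages are treated in Sections \ref{sec:springs} and \ref{sec:linkages}. Section \ref{sec:body} contains the construction of the domain and the \textit{a priori} estimates. The limit is taken in Section \ref{sec:limit}, and periodic media are treated in Section \ref{sec:periodic}. Appendix \ref{sec:aux} collects basic facts about weak solutions.

\subsection{Notations}

We write $I$ for the identity matrix, $\id$ for the identity map and $\mathbf 1_A$ for the indicator function of $A$. The symbols $\cdot$, $:$ and $\vdots$ are the inner products of vectors, matrices and third order tensors, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer to a separable Hilbert space $X$. A rigid motion is a map $x\mapsto Qx+c$ with $Q\in SO(3)$. An infinitesimal rigid motion is a map $\xi(y)=c+\omega\times y$, and $\omega$ is its angular velocity. For $x=(x',x_3)\in\R^3$ we put $x^\perp=(-x_2,x_1,0)$. The open disc of radius $r$ around $0\in\R^2$ is $D_r$.

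\section{Microscopic model}\label{sec:model}

Let $\Omega\subset\R^3$ be an open cuboid, $\Gamma^D\subset\partial\Omega$ non-empty and relatively open, and $T>0$. A \emph{perforated domain} is a connected Lipschitz domain $\oeps\subset\Omega$ such that $\Omega\setminus\oeps$ is compact. A \emph{body} is a perforated domain together with three numbers $\eps,k,\nu>0$.

\subsection{Microscopic equations}

We consider \eqref{eq:intro} with $u=\id$ on $\Gamma^D$, natural boundary conditions otherwise, and the stress-free initial state $u(0)=\id$. Put
\begin{align*}
F=\nabla u,\qquad E=\tfrac12(F^\top F-I),\qquad S=\partial_E\widehat W(E)+\nu D(E)\dot E,
\end{align*}
with $\widehat W$ and $D$ from the assumptions below. Then $FS=\partial_FW+\nu\partial_{\dot F}R$. The internal virtual power of a field $\varphi$ in a set $A$ is
\begin{align*}
\mathcal P_A(\varphi)=k\int_A FS:\nabla\varphi+\eps\,\partial_GH(\eps\nabla^2u)\,\vdots\,\nabla^2\varphi\,dx .
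\end{align*}

\begin{definition}\label{def:weak}
A weak solution is a function $u\in L^\infty((0,T),W^{2,p}(\oeps))^3\cap H^1((0,T),H^1(\oeps))^3$ with $u(0)=\id$, $u=\id$ on $\Gamma^D$ and $\inf\det\nabla u>0$, such that for almost every $t$
\begin{align}\label{eq:weak}
\mathcal P_{\oeps}(\varphi)=\int_{\oeps}f\cdot\varphi\,dx\qquad\text{for all }\varphi\in W^{2,p}(\oeps)^3\text{ with }\varphi=0\text{ on }\Gamma^D .
\end{align}
Its displacement is $v_\eps=\mathbf 1_{\oeps}(u-\id)$.
\end{definition}

We introduce the energies and the dissipation rate
\begin{align*}
\mathcal W=k\int_{\oeps}W(F)\,dx,\qquad \mathcal H=k\int_{\oeps}H(\eps\nabla^2u)\,dx,\qquad\mathcal D=k\nu\int_{\oeps}\dot E:D(E)\dot E\,dx .
\end{align*}
By Lemma \ref{lem:basic} weak solutions exist, and each of them satisfies for all $t$
\begin{align}\label{eq:balance}
\mathcal W(t)+\mathcal H(t)+\int_0^t\mathcal D\,dt'=\int_0^t\!\int_\Omega f\cdot\dot v_\eps\,dx\,dt' .
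\end{align}

\subsection{Assumptions on the data}

The following assumptions hold throughout, with $p>3$, $p_0\ge 3p/(p-3)$ and $c,C>0$.
\begin{enumerate}[leftmargin=3em]
\item[(W)] $W\in C^2(GL^+(3))$ has the form $W(F)=\widehat W(E)$. Moreover $W(I)=0$, $W(F)\ge c\dist^2(F,SO(3))$, and $W(F)\ge c(\det F)^{-p_0}-C$.
\item[(H)] $H\in C^1(\R^{3\times3\times3})$ is convex, $H(QG)=H(G)$ for $Q\in SO(3)$, $c|G|^p\le H(G)\le C|G|^p$, and $|\partial_GH(G)|\le C|G|^{p-1}$.
\item[(D)] $R(F,\dot F)=\frac12\dot E:D(E)\dot E$, where $D(E)$ is a symmetric operator on $\R^{3\times3}_{\sym}$, continuous in $E$, with $c\le D(E)\le C$.
\item[(I)] The tensors $\mathbb C=\partial_E^2\widehat W(0)$ and $\mathbb D=D(0)$ are isotropic:
\begin{align*}
\mathbb CE=2\mu\dev E+\kappa(\tr E)I,\qquad\mathbb DE=2\mu\tau_s\dev E+\kappa\tau_b(\tr E)I .
\end{align*}
\end{enumerate}
The numbers $\tau_s,\tau_b>0$ are the retardation times in shear and in compression.

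\begin{definition}
A \emph{load class} is a compact set $\K\subset C^0([0,T],X)$ whose elements have a common Lipschitz constant and satisfy $f(0)\neq0$.
\end{definition}

The condition $f(0)\ne0$ says that time is counted from the moment at which the loading starts. Some condition of this kind is needed, because an unloaded body stays at rest and cannot measure time.

\section{Main results}\label{sec:main}

\subsection{The closure of the set of perforated bodies}

For $f\in\K$ and $v\in L^2((0,T),X)$ we define the work by
\begin{align*}
w[f,v](t)=\langle f(t),v(t)\rangle-\int_0^t\langle\dot f,v\rangle\,dt' .
\end{align*}
It equals $\int_0^t\langle f,\dot v\rangle\,dt'$ if $v$ is absolutely continuous and $v(0)=0$.

\begin{definition}
A \emph{response} is a map $\V:\K\to L^2((0,T),X)$. It is
\begin{enumerate}[label=(\roman*)]
\item \emph{causal} if $f=\tilde f$ on $[0,t]$ implies $\V[f]=\V[\tilde f]$ almost everywhere in $(0,t)$;
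\item \emph{passive} if $w=w[f,\V[f]]\ge0$ almost everywhere, for every $f\in\K$;
\item \emph{$\tau$-passive}, for $\tau>0$, if for every $f\in\K$ there is $s\in H^1(0,T)$ with $s(0)=0$ such that $w(t)-\frac12s(t)^2-\tau\int_0^t\dot s^2dt'$ is non-negative and non-decreasing.
\end{enumerate}
For $X=L^2(\Omega)^3$ we call $\V$ \emph{attainable} if for every $\eta>0$ there is a body such that
\begin{align*}
\|v_\eps-\V[f]\|_{L^2((0,T)\times\Omega)}\le\eta\qquad\text{for every $f\in\K$ and every weak solution.}
\end{align*}
\end{definition}

Passivity is the isothermal second law for a body that starts from a state of minimal energy.

\begin{theorem}\label{thm:main}
Let $X=L^2(\Omega)^3$ and let $\K$ be a load class. A response is attainable if and only if it is continuous, causal and passive. In this case the bodies can be chosen such that $\eps\le\eta$, $|\Omega\setminus\oeps|\le\eta$, and all weak solutions with $f\in\K$ satisfy
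\begin{align}\label{eq:small}
\|E\|_{L^\infty((0,T)\times\oeps)}+\sup_t\mathcal H(t)\le\eta .
\end{align}
\end{theorem}

Let $\mathcal F$ be the set of Lipschitz functions $f:[0,T]\times\overline\Omega\to\R^3$ with $f(0,\cdot)\not\equiv0$. It is the union of an increasing sequence of load classes. This gives a homogenization theorem in the usual form.

\begin{corollary}\label{cor:sequence}
Let $\V:\mathcal F\to L^2((0,T)\times\Omega)^3$ be continuous, causal and passive on every load class in $\mathcal F$. Then there is one sequence of bodies, with $\eps\to0$ and $|\Omega\setminus\oeps|\to0$, such that $v_\eps\to\V[f]$ in $L^2((0,T)\times\Omega)^3$ for every $f\in\mathcal F$ and every choice of weak solutions.
\end{corollary}

\begin{remark}
The corollary applies to the solution operator of every well-posed model that starts with zero energy and satisfies an energy inequality with non-negative energy. Examples are linear elastodynamics, $\ddot v-\nabla\cdot(\mathbb A\sym\nabla v)=f$; viscous flow, $-\nabla\cdot(\mathbb A\sym\nabla\dot v)=f$, with a coercive but non-symmetric tensor $\mathbb A$; and elastoplasticity with linear kinematic hardening, started from the solution of the incremental problem for $f(0)$. In contrast, the linearization of \eqref{eq:intro} has in every domain a response given by convolution with a symmetric, positive semidefinite kernel. Its limits are linear and reciprocal, and their creep under a constant load is monotone.
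\end{remark}

In Theorem \ref{thm:main} the number $\nu$ may be small. For $\nu=1$ the material cannot release energy arbitrarily fast. Condition (iii) says that the power supplied to the body dominates the power $(s+\tau\dot s)\dot s$ absorbed by one linear Kelvin--Voigt spring with elongation $s$. It implies, for instance, that $e^{t/(2\tau)}w(t)$ is non-decreasing.

\begin{theorem}\label{thm:rate}
Let $X=L^2(\Omega)^3$ and let $\V:\K\to C^0([0,T],X)$ be continuous and causal.
\begin{enumerate}[label=(\roman*)]
\item If $\V$ is $\tau_s$-passive, then it is attainable by bodies with $\nu=1$ that satisfy \eqref{eq:small}.
\item If $\V$ is attainable by bodies with $\nu=1$ that satisfy \eqref{eq:small}, then it is $\min\{\tau_s,\tau_b\}$-passive.
\end{enumerate}
For $\tau_s\le\tau_b$, in particular for $\mathbb D=\tau_s\mathbb C$, this is a characterization.
\end{theorem}

\subsection{Periodic media}

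The result has a local counterpart, in which no boundary is clamped. Let $\Omega_\#\subset\R^3$ be a connected $\Z^3$-periodic Lipschitz domain and $Y_s=\Omega_\#\cap(0,1)^3$. We say that $u:\Omega_\#\to\R^3$ has \emph{mean gradient} $\sF$ if $u(y)-\sF y$ is periodic. Let $\sS(t)\in\R^{3\times3}_{\sym}$ be a history of the macroscopic second Piola--Kirchhoff stress. The \emph{cell problem} asks for $u(t)$ with mean gradient $\sF(t)$ and $u(0)=\id$ such that for almost every $t$
\begin{align}\label{eq:cell}
\mathcal P_{Y_s}(\varphi)=\sF\sS:\sA\qquad\text{for all $\sA\in\R^{3\times 3}$ and all $\varphi$ with mean gradient $\sA$.}
\end{align}
On bounded sets, $u$ and $\varphi$ have the regularity of Definition \ref{def:weak}, and $\inf\det\nabla u>0$. Equation \eqref{eq:cell} states that the cell is in equilibrium and that its mean first Piola--Kirchhoff stress is $\sF\sS$. The macroscopic strain is $\sE=\frac12(\sF^\top\sF-I)$.

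\begin{theorem}\label{thm:periodic}
Let $X=\R^{3\times3}_{\sym}$, let $\K$ be a load class, and let $\V$ be a continuous, causal and passive response. Assume $I+2\V[\sS]\ge c_0I$ for some $c_0\in(0,1]$ and all $\sS\in\K$. Then for every $\eta>0$ there are $\Omega_\#$, $\eps$, $k$, $\nu$ such that for every $\sS\in\K$ the cell problem has a solution, and every solution satisfies $\|\sE-\V[\sS]\|_{L^2(0,T)}\le\eta$.
\end{theorem}

Passivity is again necessary, by the energy balance. A relation $\sE=\V[\sS]$ is a frame-indifferent simple material with memory in the sense of \cite{Noll,Coleman}, written in creep form.

\begin{remark}
As in \cite{MR,Gahn}, the model enforces $\det\nabla u>0$ but not global injectivity, and different parts of our bodies may pass through each other. The closure under a self-contact constraint remains open. Theorem \ref{thm:periodic} concerns the cell problem; we do not prove convergence of boundary value problems for a fixed cell. For $\tau_b<\tau_s$ there is a gap between the two parts of Theorem \ref{thm:rate}.
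\end{remark}

\section{Approximation of passive responses by spring systems}\label{sec:springs}

In this section $X$ is any separable Hilbert space. A \emph{spring system} consists of a number $\tau>0$, a linear map $B:\R^m\to X$, and a smooth map $\sigma:\R^m\to\R^N$ with $\sigma(0)=0$ that has a linear left inverse. Its motion $z_f$ under the load $f$ solves
\begin{align}\label{eq:ode}
D\sigma(z)^\top\Big(\sigma(z)+\tau\frac{d}{dt}\sigma(z)\Big)=B^*f,\qquad z(0)=0 .
\end{align}
This describes $N$ identical Kelvin--Voigt springs with elongations $\sigma_j(z)$. The matrix $D\sigma^\top D\sigma$ is uniformly positive definite, and
\begin{align}\label{eq:odebalance}
\frac12|\sigma(z_f(t))|^2+\tau\int_0^t\Big|\frac d{dt}\sigma(z_f)\Big|^2dt'=w[f,Bz_f](t).
\end{align}
Hence $z_f$ is unique, exists on $[0,T]$, and is bounded uniformly in $f\in\K$.

\begin{proposition}\label{prop:springs}
Let $\V$ be continuous and causal, and let $\eta>0$. Assume that either
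\begin{enumerate}[label=(\alph*)]
\item $\V$ is passive and $\tau$ is sufficiently small, depending on $\V$ and $\eta$, or
\item $\V$ is continuous with values in $C^0([0,T],X)$ and is $\tau$-passive.
\end{enumerate}
Then there is a spring system with this $\tau$ such that $\|Bz_f-\V[f]\|_{L^2((0,T),X)}\le\eta$ for all $f\in\K$. Moreover, for every $t$ the vector $Bz_f(t)$ is within distance $\eta$ of the closed convex hull of $0$ and the essential range of $\V[f]$.
\end{proposition}

A function of $(t,f)\in[0,T]\times\K$ is called \emph{adapted} if it is continuous and its value depends only on $t$ and $f|_{[0,t]}$. We first make the dissipation inequality strict.

\begin{lemma}\label{lem:plan}
Under the assumptions of Proposition \ref{prop:springs} there are an orthogonal projection $\Pi$ of finite rank and functions $q(t,f)\in\Pi X$, $s(t,f)\in\R$ with the following properties. They vanish at $t=0$, they are adapted together with $\dot q$ and $\dot s$, the function $q$ has the two approximation properties claimed for $Bz_f$, and
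\begin{align}\label{eq:strict}
s\dot s+\tau\dot s^2<\langle f,\dot q\rangle\qquad\text{on }[0,T]\times\K .
\end{align}
\end{lemma}

\begin{proof}
Choose $t_1\in(0,T)$ and $c_1>0$ with $\|f(t)\|\ge2c_1$ on $[0,t_1]\times\K$, and fix a small $\beta>0$. For $t<0$ extend $f$ by $f(0)$, and extend $v=\V[f]$ and $w=w[f,v]$ by zero. Let $\rho_h=h^{-1}\rho(\cdot/h)\ge0$ be a mollifier supported in $(0,h)$. Then $v_h=\rho_h*v$, $w_h=\rho_h*w$ and their derivatives are adapted and vanish at $t=0$. From the definition of $w$ and $\int\dot\rho_h=0$ we get
\begin{align*}
\dot w_h(t)-\langle f(t),\dot v_h(t)\rangle=\int_0^h\dot\rho_h(r)\int_0^r\big\langle\dot f(t-r'),v(t-r')-v(t-r)\big\rangle\,dr'\,dr .
\end{align*}
The set $\V(\K)$ is compact and $\int r|\dot\rho_h|\,dr\le C$. So, uniformly in $f$, this expression tends to zero in $L^1(0,T)$ as $h\to0$, and in case (b) also uniformly on $[t_1,T]$. Put $e=\langle f,\Pi\dot v_h\rangle-\dot w_h$. For fixed $h$ the values of $f$, $v_h$, $\dot v_h$ lie in a compact subset of $X$. Choosing first $h$ and then $\Pi$, we achieve $\|\Pi f\|\ge c_1$ on $[0,t_1]$ and make
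\begin{align*}
\|e\|_{L^1(0,T)},\quad\|v_h-v\|_{L^2((0,T),X)},\quad\sup_t\|\Pi v_h-v_h\|,\quad\text{and in case (b) }\sup_{[t_1,T]}|e|,
\end{align*}
as small as we like, uniformly in $f$. Define
\begin{align*}
q(t,f)=\Pi v_h(t)+\int_0^t\big(\beta+c_1^{-2}|e|\big)\Pi f\,dt' .
\end{align*}
Then $q-v_h$ is uniformly small, which gives both approximation properties. The power $P=\langle f,\dot q\rangle$ is adapted, and
\begin{align}\label{eq:power}
P\ge\dot w_h+\beta c_1^2\quad\text{on }[0,t_1],\qquad P\ge\dot w_h-|e|\quad\text{on }[t_1,T].
\end{align}

\emph{Case (a).} Let $\gamma=\beta c_1^2t_1/(4T)$ and $\|e\|_{L^1}\le\beta c_1^2t_1/2$. Since $w_h\ge0$, \eqref{eq:power} gives $\Psi(t):=\int_0^tP\,dt'-\gamma t\ge\gamma t$. Also $\dot\Psi(0)>0$, so by compactness $\dot\Psi\ge0$ on $[0,t_2]\times\K$ for some $t_2>0$. Let $s=(2\Psi+\alpha^2)^{1/2}-\alpha$ with $\alpha>0$ small. Then
\begin{align*}
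s\dot s=\dot\Psi\Big(1-\frac\alpha{(2\Psi+\alpha^2)^{1/2}}\Big)\le\dot\Psi+\frac{\alpha|\dot\Psi|}{(2\gamma t_2)^{1/2}}\le P-\frac\gamma2 .
\end{align*}
As $\dot s$ is bounded, \eqref{eq:strict} holds for all small $\tau$.

\emph{Case (b).} Let $s_0$ be the function from the definition of $\tau$-passivity, extended by zero. It need not depend continuously on $f$, so we use it only for comparison. We have $\rho_h*(s_0\dot s_0+\tau\dot s_0^2)\le\dot w_h$. Let $s_1$ be a small non-zero multiple of a $C^1$ function that vanishes at $0$ and equals $\exp(-t/(2\tau))$ on $[t_1,T]$. Then for some $\gamma>0$, independent of $h$ and $\Pi$,
\begin{align*}
s_1\dot s_1+\tau\dot s_1^2\le\beta c_1^2-3\gamma\quad\text{on }[0,t_1],\qquad s_1\dot s_1+\tau\dot s_1^2\le-3\gamma\quad\text{on }[t_1,T].
\end{align*}
We arrange $|e|\le\gamma$ on $[t_1,T]$. The function $\underline s=(\rho_h*s_0^2+s_1^2)^{1/2}$ is absolutely continuous, and $\dot{\underline s}^2\le\rho_h*\dot s_0^2+\dot s_1^2$ by the Cauchy--Schwarz inequality. With \eqref{eq:power} we get $\underline s\,\dot{\underline s}+\tau\dot{\underline s}^2\le P-2\gamma$, that is,
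\begin{align}\label{eq:sub}
(2\tau\dot{\underline s}+\underline s)^2\le\underline s^2+4\tau(P-2\gamma).
\end{align}
Let $s$ solve
\begin{align*}
2\tau\dot s+s=\big([s^2+4\tau(P-2\gamma)]_++4\tau\gamma\big)^{1/2},\qquad s(0)=0 .
\end{align*}
The right-hand side is Lipschitz in $s$, so $s$ and $\dot s$ are adapted. By \eqref{eq:sub}, $\underline s$ is a subsolution, whence $s\ge\underline s\ge0$. By \eqref{eq:sub} again, the positive part can be dropped. Squaring gives $s\dot s+\tau\dot s^2=P-\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:springs}]
Take $q,s$ from Lemma \ref{lem:plan} with $\eta/2$ in place of $\eta$. It suffices to make $Bz_f-q$ uniformly small on $[0,T]\times\K$.

\emph{Step 1: A metric.} In $\Pi X\times\R$ put $V=(\dot q,\dot s)$ and $G=(\Pi f,-s-\tau\dot s)$. By \eqref{eq:strict} we have $G\cdot V>0$. The symmetric matrix
\begin{align*}
A=\frac{G\otimes G}{G\cdot V}+I-\frac{V\otimes V}{|V|^2}
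\end{align*}
is adapted and positive definite, and $AV=G$. Its values lie in a compact convex set $\mathcal C$ of positive definite matrices.

\emph{Step 2: Filters.} For $\lambda\in(0,1/\tau)$ and $\psi\in X$ consider the adapted function
\begin{align*}
\phi_{\lambda,\psi}(t,f)=\int_0^te^{-\lambda r}\langle f(t-r),\psi\rangle\,dr .
\end{align*}
Let $t>0$. By analyticity and injectivity of the Laplace transform, these numbers determine the function $r\mapsto\mathbf 1_{(0,t)}(r)f(t-r)$. Since $f(0)\ne0$, they determine $t$ and $f|_{[0,t]}$, and therefore $A(t,f)$. By the Stone--Weierstrass theorem, $A$ is a uniform limit of polynomials in the $\phi_{\lambda,\psi}$ on $[t_0,T]\times\K$, for every $t_0>0$. We compose such a polynomial with the projection onto $\mathcal C$ and mollify. This yields finitely many filters $\phi=(\phi_{\lambda_j,\psi_j})_j$ and a smooth $\mathcal C$-valued function $\widehat A$ for which $\sup_f\int_0^T|\widehat A(\phi)-A|\,dt$ is as small as we like. Let $(\hat q,\hat s,\phi)$ solve, with zero initial values,
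\begin{align}\label{eq:gradient}
\widehat A(\phi)\,(\dot{\hat q},\dot{\hat s})+(0,\hat s+\tau\dot{\hat s})=(\Pi f,0),\qquad\dot\phi_j+\lambda_j\phi_j=\langle f,\psi_j\rangle .
\end{align}
The pair $(q,s)$ solves the first equation with $A$ in place of $\widehat A(\phi)$. By Gronwall's inequality $\hat q-q$ is uniformly small. Write $z=(\hat q,\hat s,\phi)\in\R^m$ and put, for small $\alpha>0$,
\begin{align*}
Bz=\hat q+\alpha\sum_j\phi_j\psi_j,\qquad\Sigma z=\big(\hat s,(\sqrt{\alpha\lambda_j}\,\phi_j)_j\big),\qquad\mathbb G(z)=\widehat A(\phi)\oplus\mathrm{diag}\big(\alpha(1-\tau\lambda_j)\big).
\end{align*}
Then $Bz-q$ is uniformly small, $\mathbb G$ is a smooth Riemannian metric on $\R^m$, and \eqref{eq:gradient} is equivalent to
\begin{align}\label{eq:gradient2}
\big(\mathbb G(z)+\tau\Sigma^\top\Sigma\big)\dot z+\Sigma^\top\Sigma z=B^*f .
\end{align}

\emph{Step 3: Dampers made of springs.} By Nash's theorem \cite{Nash} there is a smooth map $\mathcal N$ from $\R^m$ into a Euclidean space with $\mathcal N(0)=0$ and $\tau D\mathcal N^\top D\mathcal N=\mathbb G$. Replace each component $\mathcal N_i$ by the pair $\theta\big(\sin(\mathcal N_i/\theta),1-\cos(\mathcal N_i/\theta)\big)$. The resulting map $\mathcal N_\theta$ induces the same metric, and $|\mathcal N_\theta|\le C\theta$. The map $\sigma(z)=(\Sigma z,\mathcal N_\theta(z),\theta z)$ has a linear left inverse, and locally uniformly
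\begin{align*}
\tau D\sigma^\top D\sigma=\mathbb G+\tau\Sigma^\top\Sigma+\tau\theta^2I,\qquad D\sigma^\top\sigma=\Sigma^\top\Sigma z+O(\theta).
\end{align*}
As $\theta\to0$, the solutions of \eqref{eq:ode} therefore converge to those of \eqref{eq:gradient2}, uniformly on $[0,T]\times\K$.
\end{proof}

\section{Linkages without self-stress}\label{sec:linkages}

A \emph{linkage} consists of finitely many \emph{blocks}, one of which is the \emph{ground}, and finitely many \emph{bars}. A bar is a pair of different points $a,a'\in\R^3$, attached to two different blocks $L,L'$. Some blocks, the \emph{rotors}, have in addition a \emph{pivot} $a\in\R^3$. Ends of bars and pivots are called \emph{joints}. A \emph{configuration} $g$ assigns a rigid motion $g_L$ to each block, with $g_L=\id$ for the ground. The constraint map $\Phi(g)$ has the components
\begin{align*}
|g_L(a)-g_{L'}(a')|^2-|a-a'|^2\quad\text{for the bars},\qquad g_L(a)-a\quad\text{for the pivots}.
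\end{align*}
Let $K\subset\R^m$ be a closed ball around $0$. A \emph{regular motion} consists of a smooth family of configurations $\sg(z)$, $z\in K$, with $\sg_L(0)=\id$, and a smooth map $\zeta$ from configurations to $\R^m$, such that
\begin{align}\label{eq:regular}
(\Phi,\zeta)(\sg(z))=(0,z)\quad\text{and}\quad D(\Phi,\zeta)(\sg(z))\text{ is invertible}\qquad\text{for all }z\in K .
\end{align}
In particular $D\Phi$ is surjective, which means that there is no state of self-stress.

\begin{proposition}\label{prop:linkage}
Let $\mathcal O\subset\R^3$ be an open ball. Let finitely many smooth maps $d_i:K\to\R^3$ and a smooth map $\sigma:K\to\R^N$ be given, all vanishing at $0$. For every small $\delta>0$ there is a linkage with $N$ rotors and pairwise different joints in $\mathcal O$, and a regular motion, with the following properties. Certain distinct blocks other than the ground, the \emph{terminals}, translate by $d_i^\delta(z)$. The $j$-th rotor turns by the angle $\delta\sigma_j^\delta(z)$ about the $e_3$-axis through its pivot. Finally, $d_i^\delta\to d_i$ and $\sigma^\delta\to\sigma$ in $C^1(K)$ as $\delta\to0$.
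\end{proposition}

\begin{proof}
We add blocks one at a time, each with six new components of $(\Phi,\zeta)$. Then $D(\Phi,\zeta)$ is block triangular. So regularity is preserved if, with the old blocks held fixed, no non-zero infinitesimal motion of the new block annihilates the six new differentials.

\emph{Step 1: The basic operation.} Let $L_1,L_2,L_3$ be blocks, not necessarily different, that translate by $y_1,y_2,y_3$. Let $n_1,n_2,n_3$ be linearly independent unit vectors and $\Lambda_i>0$. Join $L_i$ to a new block $L$ by two bars, both with vector $\Lambda_in_i$. The second bar is shifted against the first by a non-zero multiple of $n_{i+1}$, with indices modulo $3$. The translation of $L$ by $y$ preserves the six lengths if and only if
\begin{align}\label{eq:delta}
n_i\cdot(y-y_i)+\frac{|y-y_i|^2}{2\Lambda_i}=0,\qquad i=1,2,3 .
\end{align}
For bounded $y_i$ and large $\Lambda_i$ the implicit function theorem gives a solution $y$ that is analytic in $(y_i,1/\Lambda_i)$, up to $1/\Lambda_i=0$. The current directions $n_i'$ of the bars are close to $n_i$. If an infinitesimal motion of $L$ preserves the six lengths, its angular velocity is orthogonal to the three independent vectors $n_{i+1}\times n_i'$. So it is a translation, orthogonal to all $n_i'$, and hence zero. The position of each pair of bars and the size of the shift are arbitrary.

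\emph{Step 2: Inputs.} For each $j\le m$ join a block $L$ to the ground by five bars. Three have the vector $\Lambda e_1$, the second and third being shifted against the first along $e_2$ and $e_3$. Two have the vector $\Lambda e_2$ and are shifted along $e_3$. Put $\zeta_j(g)=e_3\cdot g_L(0)$. As in Step 1, for large $\Lambda$ we obtain a regular motion in which $L$ translates, and the third component of the translation is $z_j$.

\emph{Step 3: All functions can be approximated.} Let $\mathcal A$ be the closure in $C^1(K)^3$ of the set of translations that arise from the ground and the inputs by repeated use of Step 1. Let $\mathcal A_0$ be the closed set of scalar functions $\phi$ with $\phi b\in\mathcal A$ for all $b\in\R^3$. Letting $\Lambda_i\to\infty$, we see that $\mathcal A$ is closed under the \emph{linear operation} $(y_1,y_2,y_3)\mapsto y$, where $n_i\cdot y=n_i\cdot y_i$.

Take $y_2=y_3=0$ and $n_2,n_3\perp b$. This shows that $y\in\mathcal A$ implies $(n\cdot y)b\in\mathcal A$ whenever $n\cdot b=1$. In particular $\phi b\in\mathcal A$ implies $\phi b'\in\mathcal A$ if $b,b'$ are independent, since we can choose $n$ with $n\cdot b=n\cdot b'=1$. Two such steps lead from any non-zero vector to any other. Hence $n\cdot y\in\mathcal A_0$ for all $y\in\mathcal A$ and $n\in\R^3$. Conversely, $n_i=e_i$ and $y_i=\phi_ie_i$ give $\mathcal A_0^3\subset\mathcal A$. So $\mathcal A=\mathcal A_0^3$, and $\mathcal A_0$ is a linear space that contains $z_1,\dots,z_m$.

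For $\phi\in\mathcal A_0$ take $n_i=e_i$, $y_1=y_3=0$, $y_2=\phi e_2$, and let $\Lambda_2,\Lambda_3\to\infty$. We get $(\Lambda_1^2-\phi^2)^{1/2}-\Lambda_1\in\mathcal A_0$. Multiplying by $-2\Lambda_1$ and letting $\Lambda_1\to\infty$ gives $\phi^2\in\mathcal A_0$. Thus $\mathcal A_0$ is an algebra, and it contains every $C^1$ function that vanishes at $0$.

\emph{Step 4: Short bars suffice.} Let $\varrho$ be a quarter of the radius of $\mathcal O$. If we shrink a linkage from Step 3 by a large integer factor $l$ and rescale $\zeta$, all bars become shorter than $\varrho$, but all translations are divided by $l$. We restore them as follows.

Step 3 shows that $2y$ is obtained from $y$ and $0$ by finitely many linear operations. Carry these out with $\Lambda_i=\varrho$ instead. For small $y$ this is regular and yields an analytic map $y\mapsto y+h(y)$ with $h(y)=y+O(|y|^2)$. The equations \eqref{eq:delta} are invariant under a common translation of $y$ and the $y_i$, and under a simultaneous change of sign of $n_i,y_i,y$. So, given two blocks that translate by $y^{j-1}$ and $y^j$ with small difference $\Delta_j=y^j-y^{j-1}$, we can add a block with translation $y^{j+1}$ such that either $\Delta_{j+1}=h(\Delta_j)$ or $\Delta_{j+1}=-h(-\Delta_j)$.

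We alternate between the two. The quadratic terms cancel, so that $\Delta_{j+2}=\Delta_j+O(|\Delta_j|^3)$. Starting with $y^0=0$ and $y^1=x/l$, we get $\Delta_j=x/l+O(l^{-2})$ for $j\le l$, and hence $y^l=x+O(1/l)$. This holds uniformly for $x$ in bounded sets of complex vectors, and thus in $C^1_{\rm loc}$ by Cauchy's estimate. Therefore every element of $\mathcal A$ is approximated by linkages with bars of length at most $\varrho$. This provides the terminals.

\emph{Step 5: Rotors.} Take a new block with pivot $a$. Join its points $a+\varrho e_3$ and $a-\varrho e_3$ to the ground by bars with vectors $\varrho e_1$ and $\varrho e_2$. Join its point $a+\varrho e_1$, by a bar with vector $\varrho e_2$, to a block that translates by $y$. At $y=0$ the three bars constrain the three components of the angular velocity. For small $y$ the motion is therefore regular, and it is the rotation about $a+\R e_3$ by an angle $e_2\cdot y/\varrho+O(|y|^2)$ that is smooth in $y$. We choose $y=\delta\varrho\sigma_je_2+o(\delta)$ in $C^1(K)$.

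Finally, each group of parallel bars and each rotor with its bars can be translated freely, and the shifts can be made small. So we can place all joints at different points of $\mathcal O$.
\end{proof}

\section{The perforated domain and \textit{a priori} estimates}\label{sec:body}

Let $X=L^2(\Omega)^3$. We fix a load class and a spring system of the form
\begin{align}\label{eq:cubes}
Bz=\sum_id_i(z)\mathbf 1_{Q_i},
\end{align}
with finitely many disjoint closed cubes $Q_i\subset\Omega$ and linear maps $d_i$. Choose $M$ such that $|z_f|\le M-1$ and $\|Bz_f\|\le M-1$ on $[0,T]\times\K$, and let $K=\{|z|\le M\}$.

\subsection{Construction of the body}

Let $\Omega'\Subset\Omega$ be an open cuboid that contains the cubes, and let $\mathcal O$ be a ball with closure in $\Omega'\setminus\bigcup Q_i$. For small $\delta$ take the linkage of Proposition \ref{prop:linkage}. Its blocks and bars are called \emph{links}. Two links meet at each joint: a block and a bar, or the ground and a rotor.

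Around the joints $a$ place cylinders $a+D_r\times(-r,r)$ with disjoint closures in $\mathcal O$. Give the lower half of each cylinder to the block, respectively the ground, and the upper half to the bar, respectively the rotor. Give the interior of $Q_i$ to the $i$-th terminal and $\Omega\setminus\overline{\Omega'}$ to the ground. The complement of the cubes and cylinders in $\Omega'$ is connected, and curves in general position in $\R^3$ do not meet. Hence we can connect the pieces of each link by thin tubes with disjoint closures, attached orthogonally to flat faces. Each link is now a connected Lipschitz domain. The total volume $\varsigma$ of cylinders and tubes can be made arbitrarily small for a given linkage.

For small $\eps$ we put
\begin{align}\label{eq:scaling}
k=\eps^{-7/2},\qquad\nu=\frac\tau{\tau_s},\qquad J=\int_{D_\eps}|x'|^2dx'=\frac\pi2\eps^4,\qquad
\ell=\begin{cases}\eps^{1/4}&\text{at the end of a bar,}\\ \mu kJ\delta^2&\text{at a pivot.}\end{cases}
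\end{align}
At each joint we remove $a+(D_r\setminus D_\eps)\times[0,\ell]$. The upper link is shortened by $\ell$, and the two links are now joined only by the \emph{neck} $Z_a=a+D_\eps\times[0,\ell]$. The union of links and necks is the perforated domain $\oeps$. The scaling has two features. Since $k\eps^3\to\infty$, bounded energy forces small strain everywhere. The bending stiffness of a neck is of order $k\eps^4/\ell$, which tends to zero at the ends of bars and is of order $\delta^{-2}$ at the pivots.

From now on, $C$ and $O(\cdot)$ depend only on the material, on $\K$ and on the spring system. Constants $C_\delta$ may also depend on the linkage, but not on $\varsigma$ or $\eps$. The symbol $o(1)$ refers to $\eps\to0$ with the linkage, the cylinders and the tubes fixed. It is uniform in $t$, $f$ and the solution. We always assume that $\eps$ is small in this sense.

\subsection{The links move rigidly}

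Let $f\in\K$ and let $u$ be a weak solution on some interval $[0,T']$, $T'\le T$. On any interval $[0,t']$ on which $\|v_\eps\|\le M$, the work is bounded, and \eqref{eq:balance} gives
\begin{align}\label{eq:apriori}
k\int_{\oeps}\dist^2(F,SO(3))+|\eps\nabla^2u|^p\,dx\le C,\qquad\int_0^{t'}\Xi^2\,dt\le C,
\end{align}
where $\Xi=1+k^{1/2}\|\dot E\|_{L^2(\oeps)}$.

We use the rigidity theorem of \cite{FJM}: on a bounded Lipschitz domain, $\|\nabla u-Q\|_{L^2}\le C'\|\dist(\nabla u,SO(3))\|_{L^2}$ for some $Q\in SO(3)$. The constant $C'$ is invariant under dilations and is uniform over uniformly bi-Lipschitz equivalent domains. In a neck, $\bar u(x_3)$ and $\bar F(x_3)$ denote means over the cross-section.

\begin{lemma}\label{lem:links}
On $[0,t']$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item For each link $L$ there is a rigid motion $g_L(t)$, continuous in $t$, with $\|u-g_L\|_{W^{1,\infty}(L)}=o(1)$. It equals $\id$ for $t=0$ and for the ground.
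\item On each cross-section of a neck, $F$ is uniformly within $o(1)$ of one rotation. Moreover $\int_{Z_a}|F-\bar F|^2dx\le C/k$.
\item Let $g$ be the configuration formed by the $g_L$ of the blocks, and $z=\zeta(g)$. As long as $z$ stays in $K$, we have $g=\sg(z)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a link, or a piece of a neck of length $\eps$. The links are uniformly bi-Lipschitz equivalent to fixed domains, and the pieces are dilates of one cylinder. By \eqref{eq:apriori} there is a rotation $Q$ with $\int_A|F-Q|^2dx\le C'/k$, where $C'$ does not depend on $\eps$. Every point of $A$ lies in a cone contained in $A$, of fixed aperture and of size comparable to $\eps$. Morrey's inequality on these cones and \eqref{eq:apriori} give
\begin{align*}
\|F-Q\|_{L^\infty(A)}\le C'\big((k\eps^3)^{-1/2}+(k\eps^3)^{-1/p}\big)=o(1).
\end{align*}
Together with the sum of the rigidity estimates over the pieces of a neck, this proves (ii). For (i), let the rotation of $g_L$ be the one nearest to the mean of $F$ over $L$, and let $u-g_L$ have mean zero. For the ground, the Dirichlet condition gives $g_L=\id+o(1)$, and we replace $g_L$ by $\id$.

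Since $|F|\le2$, the oscillation of $u$ on a neck is $O(\ell)$. So $g_L(a)=g_{L'}(a)+o(1)$ for the two links that meet at $a$. Applied to both ends of each bar and to the pivots, this gives $\Phi(g)=o(1)$. By \eqref{eq:regular}, the inverse function theorem and the compactness of $K$, there is $r_0>0$ such that
\begin{align*}
|g-\sg(\zeta(g))|\le C_\delta|\Phi(g)|
\end{align*}
whenever $\zeta(g)\in K$ and the left-hand side is at most $r_0$. The left-hand side is continuous in $t$ and vanishes at $t=0$. Hence it never reaches $r_0$, which proves (iii).
\end{proof}

Let $t^*\le T'$ be the largest time such that $\|v_\eps\|\le M$ and $|z|\le M$ on $[0,t^*]$. From now on $t\le t^*$. Lemma \ref{lem:links} and \eqref{eq:apriori} yield
\begin{align}\label{eq:stress}
\begin{gathered}
\|E\|_{L^\infty}=o(1),\qquad S=\mathbb CE+\nu\mathbb D\dot E+o(1)\big(|E|+|\dot E|\big),\\
k^{1/2}\|E\|_{L^2}\le C,\qquad k^{1/2}\|S\|_{L^2}\le C\Xi .
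\end{gathered}
\end{align}

\subsection{The necks act as ball joints and torsion springs}

By frame indifference we have, for every skew-symmetric matrix $A$,
\begin{align}\label{eq:frame}
FS:AF=0,\qquad\partial_GH(G)\,\vdots\,AG=0 .
\end{align}
So the integrand of $\mathcal P$ vanishes wherever $\varphi=\xi(u)$ for an infinitesimal rigid motion $\xi$.

Fix $\psi\in C_c^\infty(0,1)$ with $\psi\ge0$, $\int\psi=1$ and $\|\psi-1\|_{L^2(0,1)}\le\delta$. In a neck we shift the reference coordinates such that $Z_a=D_\eps\times[0,\ell]$, and we set
\begin{align*}
\chi(x_3)=\int_0^{x_3/\ell}\psi,\qquad y_a=\int_0^\ell\chi'\bar u\,dx_3,\qquad\varphi_\omega=\omega\times\Big(\chi u-\int_0^{x_3}\chi'\bar u\Big)\quad\text{for }\omega\in\R^3 .
\end{align*}
The field $\varphi_\omega$ belongs to $W^{2,p}$. It vanishes near the lower end of the neck and equals $\omega\times(u-y_a)$ near the upper end. We define the torque $\tq_a\in\R^3$ by $\mathcal P_{Z_a}(\varphi_\omega)=\omega\cdot\tq_a$.

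\begin{lemma}\label{lem:torque}
For almost every $t$,
\begin{align}\label{eq:torque}
\tq_a=k\int_{Z_a}\chi'\,(u-\bar u)\times FSe_3\,dx+o(1).
\end{align}
In particular $|\tq_a|=o(1)\,\Xi$ at the end of a bar, and $|\tq_a|\le C\Xi/\delta$ at a pivot.
\end{lemma}

\begin{proof}
Let $|\omega|=1$ and $Ay=\omega\times y$. We have $|u-\bar u|\le C\eps$ and $\eps\le\ell$, and therefore
\begin{align*}
\nabla\varphi_\omega=\chi AF+\chi'\,A(u-\bar u)\otimes e_3,\qquad|\nabla^2\varphi_\omega-\chi A\nabla^2u|\le C\big(|\chi'|+\eps|\chi''|\big)\le C_\delta/\ell .
\end{align*}
By \eqref{eq:frame}, the terms in which $\chi$ is not differentiated do not contribute. By H\"older's inequality, \eqref{eq:apriori} and $\ell\ge\eps^{1/2}/C_\delta$, the second order part of $\mathcal P_{Z_a}(\varphi_\omega)$ is at most
\begin{align*}
C_\delta\frac{k\eps}\ell\int_{Z_a}|\eps\nabla^2u|^{p-1}dx\le C_\delta\frac\eps\ell(k\eps^2\ell)^{1/p}\le C_\delta\,\eps^{1/2-1/p}.
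\end{align*}
This proves \eqref{eq:torque}. The integral term there is bounded by
\begin{align}\label{eq:torquebound}
Ck\eps\|\chi'\|_{L^2(Z_a)}\|S\|_{L^2}\le C(k\eps^4/\ell)^{1/2}\,\Xi ,
\end{align}
and the remaining claims follow from \eqref{eq:scaling}.
\end{proof}

For the pivot $a_j$ of the $j$-th rotor we define the rescaled twist
\begin{align*}
\hs_j(t)=\frac2{\delta J}\int_{Z_{a_j}}x^\perp\cdot Ee_3\,dx .
\end{align*}

\begin{lemma}\label{lem:spring}
We have $\hs_j\in H^1(0,t^*)$, $\hs_j(0)=0$, and
\begin{gather}
\hs_j^{\,2}\le k\int_{Z_{a_j}}\mathbb CE:E\,dx,\qquad\tau\dot{\hs}_j^{\,2}\le k\nu\int_{Z_{a_j}}\mathbb D\dot E:\dot E\,dx,\label{eq:lower}\\
\hs_j=\sigma_j^\delta(z)+O(\delta),\label{eq:kinematic}\\
\delta\,e_3\cdot\tq_{a_j}=\hs_j+\tau\dot{\hs}_j+O(\delta\,\Xi).\label{eq:law}
\end{gather}
\end{lemma}

\begin{proof}
Write $Z=Z_{a_j}$. The Cauchy--Schwarz inequality and $\ell=\mu kJ\delta^2$ give $\hs_j^{\,2}\le4\mu k\int_Z(E_{13}^2+E_{23}^2)\,dx$, and the same for the time derivatives. With (I) and $\nu\tau_s=\tau$ this is \eqref{eq:lower}.

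For $\alpha=1,2$ consider the directors
\begin{align*}
b_\alpha(x_3)=\frac2J\int_{D_\eps}x_\alpha u\,dx'=\frac1J\int_{D_\eps}(\eps^2-|x'|^2)\,\partial_\alpha u\,dx' .
\end{align*}
They are weighted means of $\partial_\alpha u$. By Lemma \ref{lem:links}, $b_\alpha(0)=e_\alpha+o(1)$ and $b_\alpha(\ell)=Qe_\alpha+o(1)$, where $Q$ is the rotation about $e_3$ by the angle $\delta\sigma_j^\delta(z)$. Since $x_\alpha$ has mean zero, $b_\alpha'=\frac2J\int_{D_\eps}x_\alpha(F-\bar F)e_3\,dx'$. Hence
\begin{align}\label{eq:variation}
\int_0^\ell|b_\alpha'|\,dx_3\le C\eps^{-3}\int_Z|F-\bar F|\,dx\le C\eps^{-3}(\eps^2\ell/k)^{1/2}\le C\delta .
\end{align}
Thus $b_\alpha=e_\alpha+O(\delta)$, and Lemma \ref{lem:links}(ii) gives $F=I+O(\delta)$ uniformly in $Z$.

Next, $2x^\perp\cdot Ee_3=(x_1\partial_2u-x_2\partial_1u)\cdot\partial_3u$. The function $x_1\partial_2u-x_2\partial_1u$ is the angular derivative of $u$, so it has mean zero on $D_\eps$. Therefore
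\begin{align*}
\frac2J\int_{D_\eps}&x^\perp\cdot Ee_3\,dx'-\frac12\big(b_2\cdot b_1'-b_1\cdot b_2'\big)\\
&=\frac1J\int_{D_\eps}\big(x_1(\partial_2u-b_2)-x_2(\partial_1u-b_1)\big)\cdot(F-\bar F)e_3\,dx' .
\end{align*}
The integral of the right-hand side over $(0,\ell)$ is bounded by $C\eps^{-3}\int_Z|F-\bar F|^2dx\le C/(k\eps^3)=o(1)$. With \eqref{eq:variation} we obtain
\begin{align*}
\delta\hs_j=\frac12\int_0^\ell\big(e_2\cdot b_1'-e_1\cdot b_2'\big)\,dx_3+O(\delta^2)=\sin\big(\delta\sigma_j^\delta(z)\big)+O(\delta^2),
\end{align*}
which is \eqref{eq:kinematic}.

Finally, $F=I+O(\delta)$ implies $u-\bar u=(x',0)+O(\delta\eps)$, and so
\begin{align*}
e_3\cdot\big((u-\bar u)\times FSe_3\big)=x^\perp\cdot Se_3+O(\delta\eps|S|).
\end{align*}
We insert this in \eqref{eq:torque}, replace $\chi'$ by $1/\ell$, and replace $S$ by $\mathbb CE+\nu\mathbb D\dot E$. By the choice of $\psi$ and by \eqref{eq:stress}, each error is at most $C\delta$ times the right-hand side of \eqref{eq:torquebound}, hence $O(\Xi)$. By (I),
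\begin{align*}
e_3\cdot\tq_{a_j}=\frac{2\mu k}\ell\int_Zx^\perp\cdot(E+\tau\dot E)e_3\,dx+O(\Xi)=\frac1\delta\big(\hs_j+\tau\dot{\hs}_j\big)+O(\Xi).
\end{align*}
This is \eqref{eq:law}.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:limit}

We keep the setting of Section \ref{sec:body}.

\begin{lemma}\label{lem:virtual}
If first $\varsigma$ and then $\eps$ are chosen small enough, depending on $\delta$, then
\begin{gather}
\Big\|v_\eps-\sum_id_i^\delta(z)\mathbf 1_{Q_i}\Big\|\le\delta\qquad\text{for all }t\le t^*,\label{eq:output}\\
D\sigma^\delta(z)^\top\big(\hs+\tau\dot{\hs}\big)=\sum_iDd_i^\delta(z)^\top\!\int_{Q_i}f\,dx+O(\delta\,\Xi)\qquad\text{for a.e. }t\le t^*.\label{eq:approxode}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:links} we have $|u|\le C_\delta$, and the left-hand side of \eqref{eq:output} is at most $C_\delta\varsigma^{1/2}+o(1)$.

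Fix a time at which \eqref{eq:weak} holds, and a unit vector $z'\in\R^m$. Consider the following linear system for infinitesimal rigid motions $\xi_L$ of the blocks, with $\xi_L=0$ for the ground:
\begin{align}\label{eq:linearized}
\begin{aligned}
(y_a-y_{a'})\cdot\big(\xi_L(y_a)-\xi_{L'}(y_{a'})\big)&=0&&\text{for each bar},\\
\xi_L(y_a)&=0&&\text{for each rotor $L$ with pivot $a$}.
\end{aligned}
\end{align}
By Lemma \ref{lem:links}, $y_a=\sg_L(z)(a)+o(1)$. If these errors are dropped, \eqref{eq:linearized} is the linearization of $\Phi=0$ at $\sg(z)$. That system has full row rank, uniformly in $z\in K$, and it is solved by $\xi_L^0=(D_z\sg_L(z)z')\circ\sg_L(z)^{-1}$. Hence \eqref{eq:linearized} has a solution $\xi_L=\xi_L^0+o(1)$.

By the first line of \eqref{eq:linearized}, each bar has an infinitesimal rigid motion, bounded by $C_\delta$, that agrees with $\xi_L$ at $y_a$ and with $\xi_{L'}$ at $y_{a'}$. Now every link has a motion, and at every joint the motions $\xi_-,\xi_+$ of the lower and upper link agree at $y_a$. Thus $\xi_+(y)-\xi_-(y)=\omega_a\times(y-y_a)$ with $|\omega_a|\le C_\delta$. Let
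\begin{align*}
\varphi=\xi_L(u)\quad\text{on each link }L,\qquad\varphi=\xi_-(u)+\varphi_{\omega_a}\quad\text{on each neck }Z_a .
\end{align*}
This is an admissible test function with $|\varphi|\le C_\delta$. By \eqref{eq:frame}, equation \eqref{eq:weak} becomes
\begin{align*}
\sum_a\omega_a\cdot\tq_a=\int_{\oeps}f\cdot\varphi\,dx .
\end{align*}
On $Q_i$ we have $\varphi=Dd_i^\delta(z)z'+o(1)$, and $\varphi$ vanishes on the ground. The cylinders and tubes contribute at most $C_\delta\varsigma^{1/2}$ to the right-hand side. On the left, the ends of the bars contribute $o(1)\Xi$ by Lemma \ref{lem:torque}. At the pivots, $\omega_{a_j}=\delta\,(D\sigma_j^\delta(z)z')\,e_3+o(1)$. Now \eqref{eq:approxode} follows from Lemma \ref{lem:torque} and \eqref{eq:law}.
\end{proof}

\begin{proposition}\label{prop:realization}
For every spring system with $X=L^2(\Omega)^3$ and every $\eta>0$ there is a body with $\nu=\tau/\tau_s$, $\eps\le\eta$ and $|\Omega\setminus\oeps|\le\eta$ with the following property. For every $f\in\K$ and every weak solution on an interval $[0,T']$, $T'\le T$,
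\begin{align*}
\|v_\eps(t)-Bz_f(t)\|+\|E(t)\|_{L^\infty}+\mathcal H(t)\le\eta\qquad\text{for all }t\le T'.
\end{align*}
\end{proposition}

\begin{proof}
The solution $z_f$ depends continuously on $B$, uniformly in $f$. So we may assume \eqref{eq:cubes} with $|\Omega\setminus\bigcup Q_i|\le\eta$. For each $\delta$ take a body as in Lemma \ref{lem:virtual}, with $\eps\le\delta$ so small that $\|E\|_{L^\infty}\le\delta$ on $[0,t^*]$. Consider any sequence $\delta\to0$, with arbitrary loads $f_\delta$ and solutions $u_\delta$ on intervals $[0,T'_\delta]$. It suffices to show that along a subsequence the left-hand side tends to zero uniformly.

Extend $\hs_\delta$ and $z_\delta$ as constants beyond $t_\delta^*$. By \eqref{eq:lower} and \eqref{eq:apriori}, $\hs_\delta$ is bounded in $H^1(0,T)^N$. Along a subsequence, $f_\delta\to f$ in $\K$, $t_\delta^*\to t_0$, and $\hs_\delta\to\hs_0$ weakly in $H^1$ and uniformly. By \eqref{eq:kinematic}, $\sigma(z_\delta)\to\hs_0$ uniformly. Applying the linear left inverse of $\sigma$, we find that $z_\delta$ converges uniformly to some $z_0\in H^1(0,T)^m$ with $\sigma(z_0)=\hs_0$ and $z_0(0)=0$.

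We pass to the weak limit in \eqref{eq:approxode} and see that $z_0$ solves \eqref{eq:ode} on $(0,t_0)$. Hence $z_0=z_f$ on $[0,t_0]$. Since $z_{f_\delta}\to z_f$ uniformly, \eqref{eq:output} gives
\begin{align*}
\sup_{t\le t_\delta^*}\big(|z_\delta-z_{f_\delta}|+\|v_\eps-Bz_{f_\delta}\|\big)\to0 .
\end{align*}
In particular $|z_\delta|<M$ and $\|v_\eps\|<M$ at $t_\delta^*$ for small $\delta$. By continuity, $t_\delta^*=T'_\delta$.

It remains to treat $\mathcal H$. By \eqref{eq:balance}, \eqref{eq:lower} and $\|E\|_{L^\infty}\le\delta$ we have, up to an error that tends to zero with $\delta$,
\begin{align*}
\mathcal H(t)\le w[f_\delta,v_\eps](t)-\frac12|\hs_\delta(t)|^2-\tau\int_0^t|\dot{\hs}_\delta|^2dt' .
\end{align*}
Along any convergent sequence of times, the upper limit of the right-hand side is at most zero, by lower semicontinuity and \eqref{eq:odebalance}. So $\sup_t\mathcal H(t)\to0$.
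\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency and the additional properties follow from Proposition \ref{prop:springs}(a) and Proposition \ref{prop:realization}.

Let $\V$ be attainable. By \eqref{eq:balance} we have $w[f,v_\eps]\ge0$, and $v\mapsto w[f,v]$ is continuous in $L^2$. So $\V$ is passive. Next, fix a body with accuracy $\eta$. If $f=\tilde f$ on $[0,t]$, take a weak solution for $f$ and continue it from time $t$ with the load $\tilde f$, using Lemma \ref{lem:basic}(i). This shows $\|\V[f]-\V[\tilde f]\|_{L^2((0,t),X)}\le2\eta$. If $f_l\to f$ in $\K$, Lemma \ref{lem:basic}(iii) shows $\limsup_l\|\V[f_l]-\V[f]\|_{L^2((0,T),X)}\le2\eta$. Since $\eta$ is arbitrary, $\V$ is causal and continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Part (i) follows from Proposition \ref{prop:springs}(b) and Proposition \ref{prop:realization} with $\tau=\tau_s$.

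For (ii) let $\tau=\min\{\tau_s,\tau_b\}$, so that $\tau\mathbb C\le\mathbb D$. Fix $f$, and take weak solutions in bodies with $\eta\to0$. Here $o(1)$ refers to this limit. By \eqref{eq:small} and the Cauchy--Schwarz inequality,
\begin{align*}
|\dot{\mathcal W}|\le(1+o(1))\Big(k\!\int\mathbb CE:E\,dx\Big)^{1/2}\Big(k\!\int\mathbb C\dot E:\dot E\,dx\Big)^{1/2}\le(1+o(1))\Big(\frac{2\mathcal W\mathcal D}\tau\Big)^{1/2}.
\end{align*}
Thus $s_\eta=(2\mathcal W)^{1/2}$ belongs to $H^1(0,T)$, $s_\eta(0)=0$, and $\tau\dot s_\eta^2\le(1+o(1))\mathcal D$. Along a subsequence, $w[f,v_\eps]$ converges almost everywhere to the continuous function $w=w[f,\V[f]]$. By \eqref{eq:balance}, a further subsequence of $s_\eta$ converges weakly in $H^1(0,t)$, for every $t<T$, to some $s\in H^1(0,T)$. Since $\mathcal H\to0$, we get for almost every $t$
\begin{align*}
w(t)-\frac12s(t)^2=\lim_{\eta\to0}\int_0^t\mathcal D\,dt' .
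\end{align*}
On every subinterval the lower limit of $\int\mathcal D$ is at least $\tau\int\dot s^2$. So $w-\frac12s^2-\tau\int_0^t\dot s^2dt'$ is non-negative and non-decreasing on a set of full measure, and by continuity everywhere.
\end{proof}

\section{The periodic cell problem}\label{sec:periodic}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
\emph{Step 1: The cell.} Proposition \ref{prop:springs} gives a spring system such that $Bz_\sS$ is as close to $\V[\sS]$ in $L^2(0,T)$ as we like, and $I+2Bz_\sS\ge\frac{c_0}2I$. Choose a smooth matrix field $U$ on $\R^m$ with $U(z)=(I+2Bz)^{1/2}$ wherever $I+2Bz\ge\frac{c_0}4I$. The map $\mathcal B=\frac12(U^\top U-I)$ agrees with $B$ near all trajectories. So $z_\sS$ is also the unique solution of \eqref{eq:ode} with right-hand side $D\mathcal B(z)^*\sS$.

Define $M$ and $K$ as in Section \ref{sec:body}. Apply Proposition \ref{prop:linkage} in a ball $\mathcal O\Subset(0,1)^3$, with three terminals and $d_i=(U-I)e_i$. Build the links and necks as before, but without the cubes and the boundary layer, and repeat them periodically. Add three more necks of length $\eps^{1/4}$ at new points $\hat a_1,\hat a_2,\hat a_3\in\mathcal O$. The lower half-cylinder at $\hat a_i$ belongs to the $i$-th terminal, and the upper one belongs to the translate of the ground by $e_i$. The tubes are chosen in general position in $\R^3/\Z^3$, so that all translates of the links are disjoint. The result is a connected periodic Lipschitz domain $\Omega_\#$. Integrals of periodic functions over $Y_s$ can be taken over one copy of each link and neck.

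\emph{Step 2: Convergence.} Let $u$ solve the cell problem on $[0,T']$. The proof of Lemma \ref{lem:basic}(ii) gives \eqref{eq:balance} with right-hand side $w[\sS,\sE]$. So \eqref{eq:apriori} holds as long as $|\sE|\le M$, and $\sE$ takes over the role of $v_\eps$. In Section \ref{sec:body} the Dirichlet condition served only to make the rigid motion of the ground the identity. We now achieve this by composing $u(t)$ with the inverse of that motion. This changes neither $E$, $S$, $\sE$ nor the validity of \eqref{eq:cell} at a fixed time. Hence Lemmas \ref{lem:links}--\ref{lem:spring} remain true, and the new necks behave like those at the ends of bars.

At the lower end of the $i$-th new neck we have $u=\hat a_i+d_i^\delta(z)+o(1)$, and at the upper end $u=\hat a_i-e_i+\sF e_i+o(1)$. Therefore
\begin{align*}
\sF=U^\delta(z)+o(1),\qquad\text{where }U^\delta e_i=e_i+d_i^\delta .
\end{align*}
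This replaces \eqref{eq:output}. Take the motions $\xi_L$ from the proof of Lemma \ref{lem:virtual}, and put $\sA e_i=\xi_{L_i}(y_{\hat a_i})$, where $L_i$ is the $i$-th terminal. Then $\sA=DU^\delta(z)z'+o(1)$. We extend the test function so that it has mean gradient $\sA$. On the translate of the ground by $e_i$ it is the constant $\sA e_i$. So the two motions at the $i$-th new neck agree at $y_{\hat a_i}$, and we fill in this neck as before.

Now \eqref{eq:cell} yields \eqref{eq:approxode} with the sum on the right replaced by the linear form $z'\mapsto U^\delta\sS:DU^\delta z'$. As $\delta\to0$ this form converges to $D\mathcal B(z)^*\sS$, uniformly in $z\in K$. The compactness argument of Proposition \ref{prop:realization} applies unchanged. It shows that $\sup_{t\le T'}|\sE-Bz_\sS|$ can be made as small as we like, for all $\sS\in\K$, all $T'\le T$ and all solutions. This gives the estimate in the theorem. It also gives
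\begin{align}\label{eq:cellbound}
\mathcal W+\mathcal H\le C,\qquad\sF^\top\sF\ge\tfrac{c_0}4I\qquad\text{on }[0,T'].
\end{align}

\emph{Step 3: Existence.} By \eqref{eq:cellbound}, Lemma \ref{lem:cell} can be applied repeatedly with time steps of fixed length. This yields a solution on $[0,T]$.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:aux}

In this appendix the body is fixed. We use two known facts. On a set of deformations that is bounded in $W^{2,p}$ and has bounded energy, $\det\nabla u$ has a positive lower bound (\cite{HK}, \cite[Theorem 3.1]{MR}). Uniformly on such a set,
\begin{align}\label{eq:korn}
\|\varphi\|_{H^1}\le C\big(\|\sym(\nabla u^\top\nabla\varphi)\|_{L^2}+\|\varphi\|_{L^2}\big),
\end{align}
and the last term can be omitted if $\varphi=0$ on $\Gamma^D$ (\cite{Pompe}, \cite[Theorem 3.3]{MR}).

\begin{lemma}\label{lem:basic}
Let $\K$ be a load class in $L^2(\Omega)^3$.
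\begin{enumerate}[label=(\roman*)]
\item For every $f\in\K$ there is a weak solution. The same holds for any initial time and any initial deformation of finite energy that equals $\id$ on $\Gamma^D$.
\item Every weak solution satisfies \eqref{eq:balance}.
\item If $f_l\to f$ in $\K$ and $u_l$ are weak solutions for $f_l$, then a subsequence converges uniformly to a weak solution for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the existence theorem of \cite{MR,BFK}. The isothermal proof is written out in \cite[Section 6]{Gahn}; for fixed $\eps$ it uses only that the domain is Lipschitz.

(ii) Extended by $+\infty$, $\mathcal H$ is a convex lower semicontinuous functional of $u-\id$ on the Hilbert space of $H^1$ fields that vanish on $\Gamma^D$. Since $FS\in L^2((0,T)\times\oeps)$, equation \eqref{eq:weak} provides a subgradient of $\mathcal H$ along the solution that is square integrable in time. By \cite[Lemme 3.3]{Brezis}, $\mathcal H$ is absolutely continuous in $t$, and $\dot{\mathcal H}=\int_{\oeps}(f\cdot\dot u-kFS:\nabla\dot u)\,dx$. As $F$ stays in a compact subset of $GL^+(3)$, we have $k\int_{\oeps}FS:\nabla\dot u\,dx=\dot{\mathcal W}+\mathcal D$.

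(iii) The work is at most $C\sup_t\|v_\eps\|$, and $\|v_\eps\|^2\le C(1+\mathcal W)$. So (ii) bounds the energy and the dissipation. By the two facts above, $\det\nabla u_l\ge c$, and $u_l$ is bounded in the space of Definition \ref{def:weak}. Along a subsequence, $u_l\to u$ in $C^0([0,T],C^1(\overline{\oeps}))^3$ and $F_lS_l\rightharpoonup FS$ in $L^2$. Testing with $u_l-u$ gives $\int_0^T\!\int_{\oeps}\partial_GH(\eps\nabla^2u_l)\,\vdots\,\nabla^2(u_l-u)\,dx\,dt\to0$. By Minty's argument, $\partial_GH(\eps\nabla^2u_l)\rightharpoonup\partial_GH(\eps\nabla^2u)$. So $u$ is a weak solution.
\end{proof}

For a periodic body let $\mathcal Y$ be the affine space of $W^{2,p}$ maps with symmetric mean gradient $\sF$ and $\int_{Y_s}(u-\id)\,dy=0$. For $\Lambda\ge1$ let
\begin{align*}
\mathcal Y_\Lambda=\{u\in\mathcal Y:\ \mathcal W+\mathcal H\le\Lambda,\ \sF\ge I/\Lambda\}.
\end{align*}

\begin{lemma}\label{lem:cell}
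For every $\Lambda$ there is $t_\Lambda>0$ with the following property. For every $\sS\in\K$, every initial time $t_0<T$ and every initial value in $\mathcal Y_\Lambda$, the cell problem has a solution on $[t_0,\min\{t_0+t_\Lambda,T\}]$ with values in $\mathcal Y_{2\Lambda}$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal Y_{2\Lambda}$ and $\sym(\nabla u^\top\nabla\varphi)=0$. Since $u$ is a local diffeomorphism and $\Omega_\#$ is connected, $\varphi=Au+c$ with $A$ skew-symmetric. The map $A\mapsto A\sF+\sF A$ is a bijection of the skew-symmetric matrices. So the fields $Au+c$ form a complement of the tangent space of $\mathcal Y$ in the space of all test functions. The set $\mathcal Y_{2\Lambda}$ is compact in $C^1$. By the usual contradiction argument, \eqref{eq:korn} therefore holds on the tangent space without the last term, uniformly in $u\in\mathcal Y_{2\Lambda}$.

For a time step $h$, let $u^j$ minimize over $\mathcal Y$ the functional
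\begin{align*}
(\mathcal W+\mathcal H)(u)+\frac{k\nu}h\int_{Y_s}R(\nabla u^{j-1},\nabla u-\nabla u^{j-1})\,dy-\sF^{j-1}\sS(t_0+jh):\sF .
\end{align*}
If $u^{j-1}\in\mathcal Y_{2\Lambda}$, comparison with $u^{j-1}$ gives
\begin{align*}
(\mathcal W+\mathcal H)(u^j)+\frac ch\|u^j-u^{j-1}\|_{H^1}^2\le(\mathcal W+\mathcal H)(u^{j-1})+Ch,
\end{align*}
with constants that depend on $\Lambda$. Summing, we see that the iterates stay in $\mathcal Y_{2\Lambda}$ for a time $t_\Lambda$. Their interpolants are bounded in the space of Definition \ref{def:weak}. We pass to the limit $h\to0$ in the Euler--Lagrange equations as in the proof of Lemma \ref{lem:basic}(iii), and obtain \eqref{eq:cell} for $\varphi$ tangent to $\mathcal Y$. Both sides of \eqref{eq:cell} vanish for $\varphi=Au+c$, so it holds for all test functions.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BFK} R.~Badal, M.~Friedrich, M.~Kru\v{z}\'ik. Nonlinear and linearized models in thermoviscoelasticity. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
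\bibitem{BCF} T.~B\'arta, R.~Chill, E.~Fa\v{s}angov\'a. Every ordinary differential equation with a strict Lyapunov function is a gradient system. \emph{Monatsh. Math.} 166:57--72, 2012.
\bibitem{BC} S.~Boyd, L.~O. Chua. Fading memory and the problem of approximating nonlinear operators with Volterra series. \emph{IEEE Trans. Circuits Syst.} 32:1150--1161, 1985.
\bibitem{Brezis} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{CS} M.~Camar-Eddine, P.~Seppecher. Determination of the closure of the set of elasticity functionals. \emph{Arch. Ration. Mech. Anal.} 170:211--245, 2003.
\bibitem{Clavel} R.~Clavel. Delta, a fast robot with parallel geometry. \emph{Proc. 18th Int. Symp. on Industrial Robots}, 1988.
\bibitem{Coleman} B.~D. Coleman. Thermodynamics of materials with memory. \emph{Arch. Ration. Mech. Anal.} 17:1--46, 1964.
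\bibitem{FS} G.~A. Francfort, P.~M. Suquet. Homogenization and mechanical dissipation in thermoviscoelasticity. \emph{Arch. Ration. Mech. Anal.} 96:265--293, 1986.
\bibitem{FJM} G.~Friesecke, R.~D. James, S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55:1461--1506, 2002.
\bibitem{Gahn} M.~Gahn. Extension operators and Korn inequality for variable coefficients in perforated domains with applications to homogenization of viscoelastic non-simple materials. arXiv preprint, 2023.
\bibitem{GG} A.~Gondolo, F.~Guevara Vasquez. Characterization and synthesis of Rayleigh damped elastodynamic networks. arXiv:1305.4961, 2013.
\bibitem{GMO} F.~Guevara Vasquez, G.~W. Milton, D.~Onofrei. Complete characterization and synthesis of the response function of elastodynamic networks. \emph{J. Elasticity} 102:31--54, 2011.
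\bibitem{HK} T.~J. Healey, S.~Kr\"omer. Injective weak solutions in second-gradient nonlinear elasticity. \emph{ESAIM Control Optim. Calc. Var.} 15:863--871, 2009.
\bibitem{KM} M.~Kapovich, J.~J. Millson. Universality theorems for configuration spaces of planar linkages. \emph{Topology} 41:1051--1107, 2002.
\bibitem{Kempe} A.~B. Kempe. On a general method of describing plane curves of the $n$th degree by linkwork. \emph{Proc. London Math. Soc.} 7:213--216, 1876.
\bibitem{MR} A.~Mielke, T.~Roub\'i\v{c}ek. Thermoviscoelasticity in Kelvin--Voigt rheology at large strains. \emph{Arch. Ration. Mech. Anal.} 238:1--45, 2020.
\bibitem{Milton} G.~W. Milton. Complete characterization of the macroscopic deformations of periodic unimode metamaterials of rigid bars and pivots. \emph{J. Mech. Phys. Solids} 61:1543--1560, 2013.
\bibitem{MC} G.~W. Milton, A.~V. Cherkaev. Which elasticity tensors are realizable? \emph{J. Eng. Mater. Technol.} 117:483--493, 1995.
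\bibitem{MS} G.~W. Milton, P.~Seppecher. Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency. \emph{Proc. R. Soc. A} 464:967--986, 2008.
\bibitem{MM} M.~G. Mora, S.~M\"uller. Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 18:287--305, 2003.
\bibitem{Nash} J.~Nash. The imbedding problem for Riemannian manifolds. \emph{Ann. of Math.} 63:20--63, 1956.
\bibitem{Noll} W.~Noll. A mathematical theory of the mechanical behavior of continuous media. \emph{Arch. Ration. Mech. Anal.} 2:197--226, 1958.
\bibitem{Pompe} W.~Pompe. Korn's first inequality with variable coefficients and its generalization. \emph{Comment. Math. Univ. Carolin.} 44:57--70, 2003.
\bibitem{SDD} H.~Sandberg, J.-C. Delvenne, J.~C. Doyle. On lossless approximations, the fluctuation-dissipation theorem, and limitations of measurements. \emph{IEEE Trans. Automat. Control} 56:293--308, 2011.
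\bibitem{Tao} T.~Tao. On the universality of potential well dynamics. \emph{Dyn. Partial Differ. Equ.} 14:219--238, 2017.
\bibitem{Visintin} A.~Visintin. Homogenization of the nonlinear Kelvin--Voigt model of viscoelasticity and of the Prager model of plasticity. \emph{Contin. Mech. Thermodyn.} 18:223--252, 2006.
\bibitem{Willems} J.~C. Willems. Dissipative dynamical systems, Parts I and II. \emph{Arch. Ration. Mech. Anal.} 45:321--393, 1972.
\end{thebibliography}

\end{document}
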